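\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\NB}{\mathcal{NB}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\End}{{\rm End}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\one}{{\rm Id}}
\newcommand{\ot}{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Standard extensions to the necklace braid group]
{Standard extensions to the necklace braid group: a proof by rounding
eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The necklace braid group $\NB_n$ describes the motions in $\R^3$ of $n$
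circles threaded on a further circle. Bullivant, Kimball, Martin and Rowell
showed that every completely reducible complex representation of the braid
group $\B_n$ has a standard extension to $\NB_n$. We give a short direct
proof: the rotation of the necklace acts by the image of
$\sigma_1\cdots\sigma_{n-1}$ with its eigenvalues rounded to $n$th roots of
unity. In finite dimensions the argument uses neither a decomposition into
irreducibles nor Schur's lemma, and it applies to every representation,
completely reducible or not. We also treat infinite-dimensional
representations, and remove the reducibility hypothesis from a spin chain
construction.
\end{abstract}

\maketitle

\section{Introduction}

Exchanging point-like excitations in a plane gives rise to representations of
the braid group $\B_n$. In three spatial dimensions one looks instead at
loop-like excitations, and loops threaded on a common base loop have attracted
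particular interest \cite{WL}. The motions of $n$ such loops together with
their base form the \emph{necklace braid group} $\NB_n$. It contains $\B_n$, so
it is natural to ask which planar statistics can be carried over to a necklace.

Bellingeri and Bodin gave a presentation which makes this a question of
algebra. We state it with the conventions of \cite{BKMR}, and take $n\geq 2$
throughout.

\begin{theorem}[\cite{BB16}]\label{thm:presentation}
The group $\NB_n$ is generated by $\sigma_1,\ldots,\sigma_n,\tau$, with the
following defining relations, in which indices are read modulo $n$:
\begin{enumerate}
\item[(B1)] $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$,
\item[(B2)] $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $i-j\not\equiv\pm1$,
\item[(N1)] $\tau\sigma_i\tau^{-1}=\sigma_{i+1}$,
\item[(N2)] $\tau^{2n}=1$.
\end{enumerate}
\end{theorem}

Without (N2) this presents the annular braid group $\CB_n$. The group $\B_n$
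has generators $\sigma_1,\ldots,\sigma_{n-1}$ and those relations (B1), (B2)
which involve only these generators. Its \emph{single twist} is
\[
\gamma=\sigma_1\cdots\sigma_{n-1}.
\]
An extension to $\NB_n$ of a representation $\rho:\B_n\to GL(V)$ is called
\emph{standard} if
\begin{equation}\label{eq:standard}
\rho(\tau)=D\rho(\gamma),\qquad
\rho(\sigma_n)=\rho(\gamma\sigma_{n-1}\gamma^{-1})
\qquad\text{with } D\in\End_{\B_n}(V).
\end{equation}
This notion is from \cite{BKMR}, and has its origin in work on the loop braid
group \cite{bruetal}. All representations here are complex.

Bullivant, Kimball, Martin and Rowell proved that \emph{every completely
reducible representation of $\B_n$, such as an irreducible or a unitary one,
has a standard extension} \cite[Theorem 2.2]{BKMR}. Their argument, the only
one we know of in the literature, constructs $D$. It uses the centrality of
$\gamma^n$, splits $V$ into irreducibles, applies Schur's lemma, and extracts a
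$2n$th root on each summand. It is also suggested there that indecomposable
summands could be used in general. For that, $\gamma^{2n}$ must be scalar on
each summand, which can fail (see Example \ref{ex:jordan}).

We write down $\rho(\tau)$ instead, by rounding the eigenvalues of
$\rho(\gamma)$ to $n$th roots of unity. Then (N2) holds by definition, and the
four steps above give way to a single commutation identity, \eqref{eq:shift}.
The rounding ignores Jordan blocks, so the same few lines prove the theorem for
all finite-dimensional representations.

The tools are classical. The identities for $\gamma$ in Lemma \ref{lem:twist}
go back to Artin \cite{Artin}, and are also the starting point of
\cite[\S2.1]{BKMR}. Up to the placement of the sectors, our rounding is the
\emph{matrix sector function} of Shieh, Tsay and Wang \cite{STW}; see also
\cite{Higham}. The way \eqref{eq:shift} is used is the familiar argument that
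root vectors shift weight spaces. Our contribution is to combine these into a
proof of the extension theorem.

\subsection{Overview of paper}

The proof is in \S\ref{s:main}, and takes as input only Theorem
\ref{thm:presentation} and the decomposition of a vector space into generalised
eigenspaces. The setting of \cite[\S2.1]{BKMR} is finite-dimensional, but the
statement of the theorem there does not mention dimension, so in
\S\ref{s:infinite} we cover completely reducible and unitary representations of
any dimension. In \S\ref{s:physics} we turn to local representations and spin
chains.

\section{$\NB_n$ representations from $\B_n$ representations}\label{s:main}

\subsection{The single twist}

In $\B_n$ put $\sigma_n'=\gamma\sigma_{n-1}\gamma^{-1}$.

\begin{lemma}\label{lem:twist}
Conjugation by $\gamma$ cyclically permutes
$\sigma_1,\ldots,\sigma_{n-1},\sigma_n'$, in this order, and these $n$ elements
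satisfy {\rm (B1)} and {\rm (B2)}.
\end{lemma}

\begin{proof}
For $n=2$ we have $\sigma_1=\gamma=\sigma_2'$, so let $n\geq3$. For $i\leq n-2$,
\[
\gamma\sigma_i
=\sigma_1\cdots\sigma_{i-1}(\sigma_i\sigma_{i+1}\sigma_i)
 \sigma_{i+2}\cdots\sigma_{n-1}
=\sigma_{i+1}\gamma .
\]
Conjugating $\gamma=\sigma_1\cdots\sigma_{n-1}$ by itself now gives
$\gamma=\sigma_2\cdots\sigma_{n-1}\sigma_n'$. Hence
$\sigma_1\gamma=\gamma\sigma_n'$, which closes the cycle. Conjugation by a power
of $\gamma$ therefore takes any instance of (B1) or (B2) to one with $i=1$, and
those hold in $\B_n$.
\end{proof}

\subsection{Rounding}

Round the argument of a nonzero complex number down to a multiple of $2\pi/n$,
and forget its modulus:
\[
r(\lambda)=\omega^{\lfloor n\arg(\lambda)/2\pi\rfloor},\qquad
\omega=e^{2\pi i/n}.
\]
This does not depend on the choice of $\arg(\lambda)$, and
\begin{equation}\label{eq:round}
r(\lambda)^n=1,\qquad r(\eta\lambda)=\eta\,r(\lambda)\quad\text{if }\eta^n=1.
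\end{equation}
Call $A\in GL(V)$ \emph{split} if $V$ is the direct sum of the generalised
eigenspaces $V_\lambda=\bigcup_k\ker(A-\lambda)^k$. This is automatic when
$\dim V<\infty$. For split $A$, let $r(A)$ act on $V_\lambda$ as the scalar
$r(\lambda)$. Thus $r(A)^n=\one_V$.

\begin{lemma}\label{lem:round}
Let $A$ be split, and let $S_1,\ldots,S_n\in\End(V)$ satisfy
$AS_iA^{-1}=S_{i+1}$, with indices modulo $n$. Then $T=r(A)$ also satisfies
$TS_iT^{-1}=S_{i+1}$.
\end{lemma}

\begin{proof}
Conjugation by $A$ has order dividing $n$ on the span of the $S_i$. So this
space is spanned by operators $X$ with $AX=\eta XA$, where $\eta^n=1$. For such
an $X$ we have
\begin{equation}\label{eq:shift}
(A-\eta\lambda)^kX=\eta^kX(A-\lambda)^k ,
\end{equation}
so $X$ maps $V_\lambda$ into $V_{\eta\lambda}$. For $v\in V_\lambda$ it follows
from \eqref{eq:round} that $TXv=r(\eta\lambda)Xv=\eta XTv$. Hence $T$ and $A$
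conjugate each $X$, and so each $S_i$, in the same way.
\end{proof}

\subsection{Standard extensions}

\begin{theorem}\label{thm:main}
Let $\rho:\B_n\to GL(V)$ be any finite-dimensional representation, or more
generally any representation with $\rho(\gamma)$ split. Then
\[
\rho(\tau)=r(\rho(\gamma)),\qquad
\rho(\sigma_n)=\rho(\gamma\sigma_{n-1}\gamma^{-1})
\]
defines a standard extension of $\rho$ to $\NB_n$.
\end{theorem}

\begin{proof}
Put $A=\rho(\gamma)$, $T=r(A)$ and $S_i=\rho(\sigma_i)$ for $1\leq i\leq n$.
Lemma \ref{lem:twist} gives (B1), (B2) and $AS_iA^{-1}=S_{i+1}$. Lemma
\ref{lem:round} then gives (N1), and $T^n=\one_V$ gives (N2). Since $T$ and $A$
conjugate the $S_i$ in the same way, $D=TA^{-1}$ commutes with all of them, as
\eqref{eq:standard} requires.
\end{proof}

\begin{remark}
An intertwiner between two such $\B_n$ representations respects the generalised
eigenspaces of $\gamma$, so it also intertwines the extensions. In particular a
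finite-dimensional $\rho$ and its extension have the same endomorphisms and the
same invariant subspaces. In our extension $\tau^n$ acts trivially; multiplying
$\rho(\tau)$ by $e^{\pi i/n}$ gives one in which it acts as $-\one_V$.
\end{remark}

\begin{remark}
For a matrix $A$, the sector function is usually written $A(A^n)^{-1/n}$, and
one could also obtain $D$ as an inverse $n$th root of $\rho(\gamma^n)$ that is a
polynomial in $\rho(\gamma^n)$. Constructing that root takes a binomial series
or Hermite interpolation on the Jordan blocks \cite{Higham}. Working with $T$
avoids this step.
\end{remark}

\begin{example}\label{ex:jordan}
Send every $\sigma_i$ to
$J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. This
representation is indecomposable and $\rho(\gamma^{2n})=J^{2n(n-1)}$ is not
scalar, so no rescaling of $\rho(\gamma)$ satisfies (N2). Rounding gives
$\rho(\tau)=\one$, the extension found by inspection in
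\cite[Remark 2.4]{BKMR}.
\end{example}

\section{Infinite-dimensional representations}\label{s:infinite}

\subsection{Completely reducible representations}

Here it remains only to see that $\rho(\gamma)$ is split. For this we use
Dixmier's form of Schur's lemma, which the argument of \cite{BKMR} also needs in
infinite dimensions. We include its well-known proof.

\begin{cor}\label{cor:cr}
Every completely reducible representation of $\B_n$, of any dimension, has a
standard extension to $\NB_n$.
\end{cor}

\begin{proof}
A direct sum of split operators is split, so by Theorem \ref{thm:main} it
suffices to show that $\rho(\gamma)$ is split when $V$ is irreducible. This will
follow if $Z=\rho(\gamma^n)$ is a scalar $c$, since $\rho(\gamma)$ then
satisfies the polynomial $x^n-c$.

Suppose $Z$ is not scalar. It commutes with $\rho(\B_n)$ by Lemma
\ref{lem:twist}, so irreducibility makes $Z-c$ invertible for every $c\in\C$.
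Fix $v\neq0$. The countable orbit of $v$ spans $V$, so the uncountable family
$(Z-c)^{-1}v$, $c\in\C$, is linearly dependent. Clearing denominators gives
$p(Z)v=0$ for a nonzero polynomial $p$. But $p(Z)$ is a product of invertible
factors, a contradiction.
\end{proof}

\subsection{Unitary representations}

A unitary representation on a Hilbert space need not be completely reducible,
but the same formula works. We use the spectral theorem: a unitary $A$ has a
projection-valued measure $E_A$ on the unit circle, and
$f\mapsto f(A)=\int f\,dE_A$ is a unital $*$-homomorphism on bounded Borel
functions which sends $z$ to $A$ \cite[Chapter 12]{Rudin}.

\begin{prop}
Every unitary representation of $\B_n$ on a Hilbert space has a unitary standard
extension to $\NB_n$, with $\rho(\tau)=r(\rho(\gamma))$.
\end{prop}

\begin{proof}
Let $A=\rho(\gamma)$. By \eqref{eq:round}, $T=r(A)$ is unitary and $T^n=\one$.
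In the proof of Theorem \ref{thm:main}, splitness was otherwise used only to
show that $AX=\eta XA$ implies $TX=\eta XT$, where $\eta^n=1$ and $X$ is now
bounded. The identity $f(A)X=Xf(\eta A)$ holds for $f(z)=z^k$, $k\in\mathbb Z$.
So for any vectors $v,w$, the measures $\langle E_A(\cdot)Xv,w\rangle$ and
$\langle XE_{\eta A}(\cdot)v,w\rangle$ have the same Fourier coefficients, and
are equal. Integrating $r$ gives $TX=Xr(\eta A)=\eta XT$.
\end{proof}

Some hypothesis is needed in infinite dimensions.

\begin{example}
Let $\B_3$ act on $V=\C[z^{\pm1}]^3$ by
\[
\rho(\sigma_1)=\begin{pmatrix}0&z&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
\rho(\sigma_2)=\begin{pmatrix}1&0&0\\0&0&z\\0&1&0\end{pmatrix}.
\]
Then $\rho(\gamma^3)=z^2\one$, and the squares of $\sigma_1,\sigma_2,\sigma_3'$
act as $\diag(z,z,1)$, $\diag(1,z,z)$ and $\diag(z,1,z)$. Any $\C$-linear
$D\in\End_{\B_3}(V)$ commutes with their sum $(2z+1)\one$, so it is a matrix
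over $\C[z^{\pm1}]$. It commutes with each of the three, so it is diagonal. In a
standard extension its diagonal entries would satisfy $d^6z^4=1$, which no
Laurent polynomial does. Hence $\rho$ has no standard extension.
\end{example}

\section{Local representations and spin chains}\label{s:physics}

\subsection{Local representations}

An invertible solution $R\in GL(W\ot W)$ of the Yang--Baxter equation gives a
representation $\rho^R$ of $\B_n$ on $W^{\ot n}$, in which $\sigma_i$ acts as $R$
on the factors $(i,i+1)$. Theorem \ref{thm:main} has the following special case.

\begin{cor}
If $\dim W<\infty$, then $\rho^R$ has a standard extension to $\NB_n$ for every
$n\geq2$.\qed
\end{cor}

\begin{remark}
For $n\geq3$ and any $W$, a second extension of $\rho^R$ is given in
\cite[Theorem 4.2]{BKMR}. There $\tau$ acts as the shift
$w_1\ot\cdots\ot w_n\mapsto w_n\ot w_1\ot\cdots\ot w_{n-1}$, and $\sigma_n$ acts
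as $R$ on the factors $(n,1)$. Relations (N1) and (N2) hold because the shift
advances every factor by one place. Relations (B1) and (B2) then reduce to the
case $i=1$, as at the end of the proof of Lemma \ref{lem:twist}. This is in
essence the argument given in \cite{BKMR}.
\end{remark}

\subsection{Spin chains}

Periodic spin chains lead to representations of $\CB_n$ in which (N2) may fail.
Lemma \ref{lem:round} applies to them directly, with $A=\psi(\tau)$.

\begin{cor}\label{cor:annular}
Let $\psi$ be any finite-dimensional representation of $\CB_n$. Then
$\sigma_i\mapsto\psi(\sigma_i)$, $\tau\mapsto r(\psi(\tau))$ is a representation
of $\NB_n$.\qed
\end{cor}

In \cite[\S6.2]{BKMR}, the XXZ chain with a seam provides a two-parameter family
of $\CB_n$ representations, and these are converted into $\NB_n$ representations
under a complete reducibility condition on the parameters. By Corollary
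\ref{cor:annular} the condition can be dropped: one obtains a representation of
$\NB_n$ at every parameter value where the $\CB_n$ representation is defined.

\end{document}
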